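\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\de}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\phe}{\varphi}

\title[Projections, Carleson measures and Toeplitz operators]
{Bounded projections, Carleson measures and Toeplitz operators in arbitrary pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every pseudoconvex domain $D\subset\C^n$ with $n\le 4$ and every $1\le p\le 2$ there is a bounded projection of $L^p(D)$ onto the Bergman space $A^p(D)$. In higher dimension the same holds for $2\frac{2n-1}{2n+7}<p\le2$. Nothing is assumed on the boundary, any plurisubharmonic weight is allowed, and the bounds depend only on $n$ and $p$. When $D$ is bounded, the projection is the Bergman projection weighted by a power of the K\"ahler--Einstein volume density, and it follows that $A^p(D)$ is isomorphic to~$\ell^p$. As applications, we characterize the Carleson measures and the vanishing Carleson measures of $A^1(D)$ on every bounded pseudoconvex domain of dimension at most four, and we study Toeplitz operators on bounded pseudoconvex domains of any dimension.
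\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\C^n$ be a domain, $\nu$ the Lebesgue measure, and $A^p(D)=L^p(D)\cap\mathcal{O}(D)$. A Toeplitz operator is a multiplication followed by a projection onto holomorphic functions. Its behavior on $A^p(D)$, like duality and atomic decomposition, therefore depends on a basic question: \emph{is there a bounded projection of $L^p(D)$ onto $A^p(D)$?}

The usual candidate is the Bergman projection, the integral operator defined by the Bergman kernel~$K$. It is bounded for $1<p<\infty$ on strongly pseudoconvex domains \cite{PS} and on convex domains of finite type \cite{McS}. For the first class, Abate, Raissy and Saracco, continuing work of \v Cu\v ckovi\'c and McNeal \cite{CMc}, determined the mapping properties of the Toeplitz operators with positive symbol:

\begin{theorem}[\textbf{\cite[Theorem 1.2]{ARS}}]
\label{th:ARS}
Suppose that $D\subset\subset\C^n$ is strongly pseudoconvex, that $\mu$ is a finite positive measure on $D$, and that $1<p<r<\infty$. The operator $f\mapsto\int_DK(\cdot,w)f(w)\,d\mu(w)$ is bounded from $A^p(D)$ to $A^r(D)$ if and only if $\mu(B)\le C\nu(B)^{1+\frac1p-\frac1r}$ for all Kobayashi balls $B$ of a fixed radius.
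\end{theorem}

They also showed that on these domains Carleson measures are detected by reproducing kernels. They observed that their results have an intrinsic formulation, and suggested extending them to other domains. The known extensions (see, e.g., \cite{AMR,KLT,LLW,Th}) concern domains whose Bergman kernel or invariant geometry is under control. On a general pseudoconvex domain the starting point is missing, because the Bergman projection can be unbounded on $L^p$ for every $p\ne2$, already in~$\C^2$ \cite{Ze,EM}. For this reason Chakrabarti and Edholm \cite{CE} looked for other projections, and found bounded ones on monomial polyhedra.

Our main result gives such a projection on all pseudoconvex domains. By Cheng and Yau \cite{CY} and Mok and Yau \cite{MY}, a bounded pseudoconvex domain carries a canonical complete K\"ahler--Einstein metric. Denote by $W$ its volume density, and put
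\[
p_n=2\,\frac{2n-1}{2n+7}\;.
\]
Notice that $p_n<2$ for all $n$, and that $p_n<1$ for $n\le4$.

\begin{theorem}
\label{th:main}
Let $D\subset\C^n$ be a pseudoconvex domain, and take $1\le p\le 2$. If $n\ge5$, assume also that $p>p_n$. There is a constant $C$, depending only on $n$ and $p$, with the following properties:
\begin{itemize}
\item[(i)] if $D$ is bounded, the orthogonal projection of $L^2(W^{1-2/p}\nu)$ onto its holomorphic subspace defines a projection of the unweighted space $L^p(D)$ onto $A^p(D)$, of norm at most $C$;
\item[(ii)] for every plurisubharmonic function $\phe\not\equiv-\infty$ on $D$ there is a linear projection of $L^p(e^{-\phe}\nu)$ onto $L^p(e^{-\phe}\nu)\cap\mathcal{O}(D)$, of norm at most $C$.
\end{itemize}
\end{theorem}

For $n=p=1$, part (i) is the theorem of Bers on integrable quadratic differentials (see \cite{Be} and \cite[Chapter III]{Kra}). Its proof relies on the uniformization theorem, which has no counterpart in several variables. For the ball, part (i) is due to Forelli and Rudin \cite{FR}. A first consequence (see Corollaries~\ref{cor:dual} and~\ref{cor:lp}) extends the theorem proved by Lindenstrauss and Pe\l czy\'nski \cite{LP} for the disk:

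\begin{corollary}
\label{cor:intro}
Let $D\subset\subset\C^n$ be pseudoconvex, and let $p$ be as in Theorem~\ref{th:main}. Then $A^p(D)$ is isomorphic to $\ell^p$. Under the pairing $\int_Df\bar g\,W^{1-2/p}\,d\nu$, its dual is the space of all $g\in\mathcal{O}(D)$ such that $gW^{-1/p}\in L^{p'}(W\nu)$.
\end{corollary}

The estimates behind Theorem~\ref{th:main} also give a necessary and sufficient condition for Carleson embeddings. For $m>1$, let $K_m$ be the reproducing kernel of $L^2(W^{1-m}\nu)\cap\mathcal{O}(D)$.

\begin{theorem}
\label{th:Carlint}
Let $D\subset\subset\C^n$ be pseudoconvex, with $n\le4$. Take $p_n<p\le1$ and $p\le q<\infty$. For a positive Borel measure $\mu$ on $D$, the following are equivalent:
\begin{itemize}
\item[(i)] $A^p(D)\hookrightarrow L^q(\mu)$ continuously;
\item[(ii)] there is $C>0$ such that $\|K_{2/p}(\cdot,w)\|_{L^q(\mu)}\le C\|K_{2/p}(\cdot,w)\|_{L^p(D)}$ for all $w\in D$.
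\end{itemize}
\end{theorem}

In any dimension the analogous statement holds for the weighted spaces $L^1(W^{-\beta}\nu)\cap\mathcal{O}(D)$ with $\beta>(2n-9)/16$; see Theorem~\ref{th:Carl}. Compact embeddings are characterized in Theorem~\ref{th:van}.

Finally, we obtain an intrinsic counterpart of Theorem~\ref{th:ARS}. Let $A^p_m(D)$ be the space of all $f\in\mathcal{O}(D)$ with $fW^{-m/2}\in L^p(W\nu)$. Let $V(z)$ be the $W\nu$-measure of the K\"ahler--Einstein ball $B(z,1)$, and call a measure $\sigma$ \emph{$\theta$-Carleson} if $\sigma(B(z,1))\le CV(z)^\theta$ for all $z$. We define the Toeplitz operator and the Berezin transform of $\mu$ by
\begin{equation}
\label{eq:TB}
T_\mu f(z)=\int_DK_m(z,w)f(w)\,d\mu(w)\;,\qquad
B_m\mu(z)=\frac{V(z)}{W(z)^m}\int_D|K_m(z,w)|^2\,d\mu(w)\;,
\end{equation}
and for $\eta>0$ we set
\begin{equation}
\label{eq:thick}
D_\eta=\{z\in D\mid V(z)K_m(z,z)\ge\eta\,W(z)^m\}\;.
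\end{equation}
If $D$ is strongly pseudoconvex then $D_\eta=D$ for small $\eta$; see Remark~\ref{rem:spc}.

\begin{theorem}
\label{th:Toepint}
Let $D\subset\subset\C^n$ be pseudoconvex, $\mu$ a positive Borel measure on $D$, and $m>1$. Take $1\le p\le r\le\infty$ such that both $|\frac1p-\frac12|$ and $|\frac1r-\frac12|$ are less than $\sqrt{2(m-1)/(2n-1)}$, and put $\theta=1+\frac1p-\frac1r$. Then each of the following statements implies the next one:
\begin{itemize}
\item[(i)] $W^m\mu$ is $\theta$-Carleson;
\item[(ii)] $T_\mu\colon A^p_m(D)\to A^r_m(D)$ is bounded;
\item[(iii)] $V^{1-\theta}B_m\mu$ is bounded;
\item[(iv)] for every $\eta>0$, the restriction of $W^m\mu$ to $D_\eta$ is $\theta$-Carleson.
\end{itemize}
In particular, they are all equivalent if $\mu$ is carried by some $D_\eta$. If $p=1$ and $r=\infty$, then \emph{(ii)} and \emph{(iii)} are equivalent for every $\mu$.
\end{theorem}

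The restriction on $p$ and $r$ is void when $m>(2n+7)/8$.

The idea of the proof of Theorem~\ref{th:main} is the following. An $L^p$ holomorphic function behaves like a section of the power $m=2/p$ of the canonical bundle. When $p<2$, the K\"ahler--Einstein equation then gives the $\db$-Laplacian a spectral gap equal to $m-1$, so that the weighted Bergman kernel decays in $L^2$ at any exponential rate less than $\sqrt{2(m-1)}$. The same equation bounds the growth rate of the volume by $\sqrt{2n-1}$. Passing from $L^2$ to $L^p$ costs only the fraction $\frac1p-\frac12=\frac{m-1}2$ of this growth, and the decay prevails exactly when $p>p_n$. Only the Ricci curvature enters, and this is why no boundary regularity is needed.

The tools we use are known. The weighted $L^2$ estimate is of Agmon type, and follows ideas of Donnelly and Fefferman \cite{DF}, Delin \cite{De}, and Berndtsson and Charpentier \cite{BC}. We prove it in full because the value of the constant is what allows us to reach $p=1$. Comparing the decay of a Bergman kernel with volume growth is the method of Lu and Zelditch \cite{LZ} and of Ma and Marinescu \cite{MM}, who treat high powers of a line bundle on manifolds of bounded geometry. The passage from weighted $L^2$ bounds to $L^p$ bounds is modeled on the extrapolation argument of Rubio de Francia \cite{RdF}.

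Some questions remain open here. We do not know whether the condition $p>p_n$ is needed when $n\ge5$. We make no claim about unweighted spaces with $p>2$. For $p>1$, our necessary and sufficient conditions for Carleson embeddings agree only on the sets~$D_\eta$.

\smallskip
Section~2 contains the geometric preliminaries and the weighted $L^2$ estimate. Theorem~\ref{th:main} and Corollary~\ref{cor:intro} are proved in Section~3. Sections~4 and~5 deal with Carleson measures and vanishing Carleson measures, and Section~6 with Toeplitz operators.

\section{Preliminaries}

Let $D\subset\subset\C^n$ be a pseudoconvex domain, and $\phe$ a smooth plurisubharmonic function on~$D$. We consider a smooth strictly plurisubharmonic function $u$ on $D$ such that
\begin{equation}
\label{eq:MA}
\det(u_{j\bar k})=e^{u-\phe}\qquad\hbox{and}\qquad \omega=i\de\db u\ \hbox{ is complete.}
\end{equation}
The main case is $\phe\equiv0$, where $\omega$ is the K\"ahler--Einstein metric. A general $\phe$ is needed only for Theorem~\ref{th:main}.(ii). We shall use the following existence theorem.

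\begin{theorem}[\textbf{\cite{MY}, \cite[Section 4]{CY}}]
\label{th:CY}
A solution of \eqref{eq:MA} exists in each of these cases:
\begin{itemize}
\item[(i)] $D$ is any bounded pseudoconvex domain and $\phe\equiv0$ (and then it is unique);
\item[(ii)] $D$ is smoothly bounded and strongly pseudoconvex, and $\phe\in C^\infty(\overline D)$.
\end{itemize}
\end{theorem}

We fix $D$, $\phe$ and $u$ satisfying \eqref{eq:MA}, and adopt these conventions:
\begin{itemize}
\item $W=e^u$ and $\lambda=We^{-\phe}\nu$. Thus $\lambda$ is a constant multiple of the volume measure of the Riemannian metric $\omega(\cdot,J\cdot)$;
\item $d$, $\nabla$, $\Delta$ and $B(z,R)$ are the distance, gradient, Laplacian and balls of this metric, and $V(z)=\lambda(B(z,1))$. We have $\Delta u=2n$, and $|\nabla\chi|^2=2|\db\chi|^2$ for real functions~$\chi$;
\item $h=\sqrt{2n-1}$;
\item for $m>0$ and $0<p\le\infty$ we put $|f|_m=|f|W^{-m/2}$ and $\|f\|_{p,m}=\bigl\||f|_m\bigr\|_{L^p(\lambda)}$. The space $L^p_m(D)$ is defined by $\|f\|_{p,m}<\infty$, and $A^p_m(D)=L^p_m(D)\cap\mathcal{O}(D)$;
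\item $p'$ is the conjugate exponent of $p\ge1$, and $\langle f,g\rangle_m=\int_Df\bar g\,W^{-m}\,d\lambda$;
\item $P_m$ is the orthogonal projection of $L^2_m(D)$ onto $A^2_m(D)$, and $K_m$ is its kernel:
\begin{equation}
\label{eq:P}
P_mf(z)=\int_DK_m(z,w)f(w)W(w)^{-m}\,d\lambda(w)\;;
\end{equation}
\item $\kappa(z,w)=|K_m(z,w)|\,W(z)^{-m/2}W(w)^{-m/2}$, a symmetric function;
\item $X\preceq Y$ means $X\le CY$, where $C$ depends only on $n$, on the numerical parameters, and on the constants appearing in the hypotheses. In particular, $C$ does not depend on $D$ or~$\phe$. We write $X\approx Y$ if $X\preceq Y\preceq X$;
\item measures on $D$ are positive, Borel, and finite on compact sets.
\end{itemize}
The ordinary Lebesgue spaces belong to this scale, since
\begin{equation}
\label{eq:unw}
L^p_{2/p}(D)=L^p(e^{-\phe}\nu)\qquad\hbox{isometrically.}
\end{equation}

By \eqref{eq:MA}, the Ricci form of $\omega$ is $-\omega+i\de\db\phe\ge-\omega$. Hence $D$ is a complete Riemannian manifold of dimension $2n$ with Ricci curvature at least $-1$. The next two lemmas are consequences of this bound.

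\begin{lemma}
\label{lem:vol}
For all $z$, $w\in D$ we have:
\begin{itemize}
\item[(i)] $\lambda(B(z,\frac12))\approx V(z)$, and $\lambda(B(z,R))\preceq e^{hR}V(z)$ uniformly in $R>0$;
\item[(ii)] $V(w)\preceq e^{hd(z,w)}V(z)$;
\item[(iii)] $\int_De^{-bd(z,\cdot)}\,d\lambda\preceq V(z)$ for each $b>h$.
\end{itemize}
\end{lemma}

\begin{proof}
The Bishop--Gromov theorem says that the quotient of $\lambda(B(z,R))$ by $\int_0^R\sinh^{2n-1}(t/h)\,dt$ is nonincreasing in $R$. Since $(2n-1)/h=h$, this gives (i). Part (ii) follows from $B(w,1)\subset B(z,d(z,w)+1)$, and (iii) follows by summing over the shells $\{j\le d(z,\cdot)<j+1\}$.
\end{proof}

In particular, $V$ is comparable to a constant on each ball of fixed radius. We shall use this without further mention. However, $V$ need not be bounded below on~$D$.

\begin{lemma}
\label{lem:mean}
Let $m>0$ and $0<p<\infty$. Then for all $f\in\mathcal{O}(D)$ and $z\in D$ we have
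\[
|f|_m(z)^p\preceq\frac1{V(z)}\int_{B(z,1)}|f|_m^p\,d\lambda\;.
\]
\end{lemma}

\begin{proof}
Put $v=|f|_m^2$. Where $f\ne0$ we have $\Delta v\ge v\,\Delta\log v=-2mn\,v$, and at the zeroes of $f$ we have $\Delta v\ge0$. Therefore $v(z)e^{t\sqrt{2mn}}$ is subharmonic on the Riemannian product $D\times\R$, whose Ricci curvature is at least $-1$.

We now use the mean value inequality of Li and Schoen \cite[Theorem 2.1]{LS}: on a complete manifold with Ricci curvature at least $-1$, for every $s>0$, the $s$-th power of a nonnegative subharmonic function at a point is at most a constant times its average on the unit ball about that point. The constant depends only on $s$ and on the dimension. We apply this at $(z,0)$, with $s=p/2$. The unit ball lies between $B(z,\frac12)\times(-\frac12,\frac12)$ and $B(z,1)\times(-1,1)$, so Lemma~\ref{lem:vol}.(i) gives the assertion.
\end{proof}

The central estimate of this section is the following.

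\begin{theorem}
\label{th:Agmon}
Let $m>1$ and $0<a<\sqrt{2(m-1)}$, and let $\chi\colon D\to\R$ be $a$-Lipschitz with respect to~$d$. Then for all $f\in L^2_m(D)$ we have
\begin{equation}
\label{eq:A1}
\|e^\chi P_mf\|_{2,m}\preceq\|e^\chi f\|_{2,m}\;.
\end{equation}
If moreover $|\db f|\in L^2_m(D)$, then
\begin{equation}
\label{eq:A2}
\|e^\chi(f-P_mf)\|_{2,m}\preceq\bigl\|e^\chi|\db f|\bigr\|_{2,m}\;.
\end{equation}
\end{theorem}

\begin{proof}
We can assume that $\chi$ is bounded. Indeed, the truncations $\chi_N=\max\{-N,\min\{\chi,N\}\}$ are $a$-Lipschitz and satisfy $e^{\chi_N}\le1+e^\chi$. So the general case follows from Fatou's lemma on the left and dominated convergence on the right.

The space $L^2_m(D)$ is $L^2(e^{-\psi}\nu)$, where $\psi=(m-1)u+\phe$ satisfies $i\de\db\psi\ge(m-1)\omega$. Identify functions with $(n,0)$-forms, and use the metric $\omega$ and the weight $e^{-\psi}$ to define norms and adjoints. Since $\omega$ is complete, the Bochner--Kodaira--Nakano inequality (see \cite[Chapter VIII]{Dem}) gives
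\begin{equation}
\label{eq:BKN}
Q(\beta):=\|\db\beta\|^2+\|\db^*\beta\|^2\ge(m-1)\|\beta\|^2
\end{equation}
for every $(n,1)$-form $\beta\in\mathrm{Dom}\,\db\cap\mathrm{Dom}\,\db^*$.

Put $v=f-P_mf$. It is orthogonal to $A^2_m(D)$, and so it lies in the closure of the range of $\db^*$. On $(n,1)$-forms, $\db^*$ vanishes on $(\ker\db)^\perp$, and by \eqref{eq:BKN} it is bounded below on $\ker\db\cap\mathrm{Dom}\,\db^*$. Hence its range is closed, and $v=\db^*\alpha$ for some $\alpha$ with $\db\alpha=0$.

Let $E$ be exterior multiplication by $\db\chi$, and $E^*$ its pointwise adjoint. Multiplication by the bounded Lipschitz functions $e^{\pm\chi}$ preserves the domains of $\db$ and $\db^*$. Setting $\beta=e^\chi\alpha$, we get
\[
\db\beta=E\beta\;,\qquad e^\chi v=\db^*\beta+E^*\beta\;,\qquad e^{-\chi}\db^*(e^\chi\beta)=\db^*\beta-E^*\beta\;.
\]
Put $\tau=a^2/(2(m-1))<1$. Since $E^*E+EE^*=|\db\chi|^2\le a^2/2$, inequality \eqref{eq:BKN} gives
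\[
\|E\beta\|^2+\|E^*\beta\|^2\le\tau Q(\beta)\;.
\]
It follows that $\|\db^*\beta\pm E^*\beta\|\le2Q(\beta)^{1/2}$, and that
\begin{equation}
\label{eq:coerc}
\begin{aligned}
\mathrm{Re}\,\langle v,\db^*(e^\chi\beta)\rangle&=\|\db^*\beta\|^2-\|E^*\beta\|^2\\
&=Q(\beta)-\|E\beta\|^2-\|E^*\beta\|^2\ge(1-\tau)Q(\beta)\;.
\end{aligned}
\end{equation}
As $P_mf$ is orthogonal to the range of $\db^*$, we can replace $v$ by $f$ in the left-hand side of \eqref{eq:coerc}, which is thus at most $2\|e^\chi f\|Q(\beta)^{1/2}$. Therefore
\[
\|e^\chi v\|\le2Q(\beta)^{1/2}\le\frac4{1-\tau}\|e^\chi f\|\;,
\]
and \eqref{eq:A1} follows.

If $f\in\mathrm{Dom}\,\db$, the left-hand side of \eqref{eq:coerc} also equals $\mathrm{Re}\,\langle e^\chi\db f,\beta\rangle$. By \eqref{eq:BKN} this is at most $(m-1)^{-1/2}\|e^\chi\db f\|Q(\beta)^{1/2}$, and we obtain \eqref{eq:A2} in the same way.
\end{proof}

\begin{corollary}
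\label{cor:ker}
Let $m>1$ and $0<a<\sqrt{2(m-1)}$. Then for all $z$, $w\in D$ we have
\begin{equation}
\label{eq:kerL2}
\int_D\kappa(\zeta,w)^2e^{2ad(\zeta,w)}\,d\lambda(\zeta)\preceq\frac1{V(w)}
\end{equation}
and
\begin{equation}
\label{eq:kerpt}
\kappa(z,w)\preceq\frac{e^{-ad(z,w)}}{\sqrt{V(z)V(w)}}\;.
\end{equation}
\end{corollary}

\begin{proof}
Lemma~\ref{lem:mean} and \eqref{eq:A1}, with $\chi=-ad(\cdot,w)$, give
\[
|P_mf|_m(w)^2\preceq V(w)^{-1}\|e^\chi P_mf\|_{2,m}^2\preceq V(w)^{-1}\|e^\chi f\|_{2,m}^2
\]
for all $f\in L^2_m(D)$. By \eqref{eq:P} and duality, this is \eqref{eq:kerL2}. Applying Lemma~\ref{lem:mean} to $K_m(\cdot,w)$ we then get \eqref{eq:kerpt}.
\end{proof}

\section{Bounded projections}

We now pass from $L^2$ to $L^p$.

\begin{definition}
Let $m>1$. An exponent $0<p\le\infty$ is \emph{$m$-admissible} if
\[
\left|\frac1p-\frac12\right|<\sqrt{\frac{2(m-1)}{2n-1}}\;.
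\]
Equivalently, there is a number $a$ such that
\begin{equation}
\label{eq:a}
h\left|\frac1p-\frac12\right|<a<\sqrt{2(m-1)}\;.
\end{equation}
\end{definition}

\begin{remark}
\label{rem:adm}
If $p\ge1$ is $m$-admissible, so is $p'$. The exponents $1$ and $\infty$ are $m$-admissible if and only if $m>(2n+7)/8$. If $p<2$ and $m=2/p$, then $\frac1p-\frac12=\frac{m-1}2$ and the condition becomes $m-1<8/(2n-1)$. Thus \emph{$p<2$ is $(2/p)$-admissible if and only if $p>p_n$.}
\end{remark}

\begin{lemma}
\label{lem:kerp}
If $p$ is $m$-admissible, then $\|\kappa(\cdot,w)\|_{L^p(\lambda)}\preceq V(w)^{\frac1p-1}$ for all $w\in D$.
\end{lemma}

\begin{proof}
Choose $a$ as in \eqref{eq:a}. If $p<2$ then $2ap/(2-p)>h$. So H\"older's inequality, \eqref{eq:kerL2} and Lemma~\ref{lem:vol}.(iii) give
\[
\int_D\kappa(\cdot,w)^p\,d\lambda\le\left[\int_D\kappa(\cdot,w)^2e^{2ad(\cdot,w)}d\lambda\right]^{\frac p2}\left[\int_De^{-\frac{2ap}{2-p}d(\cdot,w)}d\lambda\right]^{1-\frac p2}\preceq V(w)^{1-p}\;.
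\]
For $p\ge2$ we use the bound $\kappa(z,w)\preceq e^{(\frac h2-a)d(z,w)}/V(w)$, which follows from \eqref{eq:kerpt} and Lemma~\ref{lem:vol}.(ii). This settles the case $p=\infty$, where $a>h/2$. If $2\le p<\infty$, then \eqref{eq:a} gives $(\frac h2-a)(p-2)\le2a$. Hence $\kappa(\cdot,w)^p\preceq V(w)^{2-p}\kappa(\cdot,w)^2e^{2ad(\cdot,w)}$, and we conclude by \eqref{eq:kerL2}.
\end{proof}

The next lemma avoids any question about the density of $A^2_m(D)\cap A^p_m(D)$ in $A^p_m(D)$.

\begin{lemma}
\label{lem:rep}
Let $p$ be $m$-admissible and $f\in A^p_m(D)$. Then for every $z\in D$ the integral in \eqref{eq:P} converges absolutely and equals $f(z)$.
\end{lemma}

\begin{proof}
Choose $a$ as in \eqref{eq:a}, and put $\chi=-ad(z,\cdot)$. We claim that $e^\chi f\in L^2_m(D)$. If $p>2$ this follows from H\"older's inequality and Lemma~\ref{lem:vol}.(iii), because $2a(p/2)'>h$. If $p\le2$, Lemmas~\ref{lem:mean} and~\ref{lem:vol}.(ii) give
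\[
|f|_m^{2-p}\preceq\|f\|_{p,m}^{2-p}\,V(z)^{1-\frac2p}\,e^{h(\frac2p-1)d(z,\cdot)}\;.
\]
Thus $|f|_m^{2-p}e^{2\chi}$ is bounded, and the claim follows again. Together with \eqref{eq:kerL2}, the claim shows that the integral converges absolutely.

Now put $\rho_j=\min\{1,\max\{0,2-d(z,\cdot)/j\}\}$. This function is $(1/j)$-Lipschitz, and it has compact support because the metric is complete. Let $v_j=\rho_jf-P_m(\rho_jf)$. By \eqref{eq:A2},
\[
\|e^\chi v_j\|_{2,m}\preceq j^{-1}\|e^\chi f\|_{2,m}\longrightarrow0\;.
\]
Each $v_j$ is holomorphic on $B(z,1)$, and so $v_j(z)\to0$. This means that $P_m(\rho_jf)(z)\to f(z)$, and dominated convergence completes the proof.
\end{proof}

\begin{theorem}
\label{th:proj}
Let $1\le p\le\infty$ be $m$-admissible. Then \eqref{eq:P} converges absolutely for all $f\in L^p_m(D)$ and $z\in D$, and defines a projection of $L^p_m(D)$ onto $A^p_m(D)$. Its norm is bounded in terms of $n$, $m$ and $p$ only.
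\end{theorem}

\begin{proof}
We first prove that
\begin{equation}
\label{eq:Lp}
\|P_mf\|_{p,m}\preceq\|f\|_{p,m}\qquad\hbox{for all $f\in L^2_m(D)\cap L^p_m(D)$.}
\end{equation}
This is trivial for $p=2$. Since $P_m$ is self-adjoint, it suffices to consider $2<p\le\infty$. Put $s=(p/2)'\in[1,\infty)$, and choose $a$ as in \eqref{eq:a}, so that $2as>h$.

Let $\gamma\ge0$ be bounded, with compact support and $\|\gamma\|_{L^s(\lambda)}=1$. Define
\[
G(z)=\left[\int_D\gamma(w)^se^{-2asd(z,w)}\,\frac{d\lambda(w)}{V(w)}\right]^{1/s}\;.
\]
This positive function has three properties. By the triangle inequality, $\frac12\log G$ is $a$-Lipschitz. By Fubini's theorem and Lemma~\ref{lem:vol}.(iii), $\|G\|_{L^s(\lambda)}\preceq1$. Finally, since $\int_{B(z,1)}V^{-1}d\lambda\preceq1$, H\"older's inequality gives
\[
\int_{B(z,1)}\gamma(w)\,\frac{d\lambda(w)}{V(w)}\preceq G(z)\;.
\]
We apply in turn Lemma~\ref{lem:mean} with Fubini's theorem, estimate \eqref{eq:A1} with $\chi=\frac12\log G$, and H\"older's inequality:
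\[
\int_D|P_mf|_m^2\,\gamma\,d\lambda\preceq\int_D|P_mf|_m^2\,G\,d\lambda\preceq\int_D|f|_m^2\,G\,d\lambda\preceq\|f\|_{p,m}^2\;.
\]
Taking the supremum over $\gamma$ we get \eqref{eq:Lp}.

Now let $1\le p\le\infty$ be $m$-admissible, and take any $f\in L^p_m(D)$. Lemma~\ref{lem:kerp}, applied to $p'$, shows that \eqref{eq:P} converges absolutely. Choose bounded functions $f_j$ with compact support such that $|f_j|\le|f|$ and $f_j\to f$ almost everywhere. Then $P_mf_j\to P_mf$ pointwise, and $\{P_mf_j\}$ is bounded in $A^p_m(D)$ by \eqref{eq:Lp}. Montel's theorem and Fatou's lemma show that $P_mf$ is holomorphic and that $\|P_mf\|_{p,m}\preceq\|f\|_{p,m}$. By Lemma~\ref{lem:rep}, $P_m$ is the identity on $A^p_m(D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $p=2$ one takes the orthogonal projection, so let $p<2$. Part~(i) is Theorem~\ref{th:proj} with $\phe\equiv0$ and $m=2/p$, thanks to Theorem~\ref{th:CY}.(i), \eqref{eq:unw} and Remark~\ref{rem:adm}.

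To prove (ii), exhaust $D$ by an increasing sequence of smoothly bounded strongly pseudoconvex domains $\Omega_j\subset\subset D$. By convolution, choose a smooth plurisubharmonic function $\phe_j$ near $\overline{\Omega_j}$ for each $j$, so that $\phe_j$ decreases to $\phe$. Theorems~\ref{th:CY}.(ii) and~\ref{th:proj} give projections $\Pi_j$ of $L^p(\Omega_j,e^{-\phe_j}\nu)$ onto its holomorphic subspace, all of norm at most $C=C(n,p)$. For $f\in L^p(e^{-\phe}\nu)$ and $j\ge k$ we have
\begin{equation}
\label{eq:lim}
\int_{\Omega_k}\bigl|\Pi_j(f|_{\Omega_j})\bigr|^pe^{-\phe_k}\,d\nu\le C^p\int_D|f|^pe^{-\phe}\,d\nu\;.
\end{equation}
Thus the functions $\Pi_j(f|_{\Omega_j})$ are locally uniformly bounded. Fix a free ultrafilter on~$\N$. By Montel's theorem they converge along it, uniformly on compact sets, to a function $\Pi f\in\mathcal{O}(D)$. The map $\Pi$ is linear, and $\Pi f=f$ when $f$ is holomorphic. Passing to the limit in \eqref{eq:lim}, first in $j$ and then in $k$ by monotone convergence, we get $\|\Pi\|\le C$.
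\end{proof}

From now on we take $\phe\equiv0$. The next two corollaries, with $m=2/p$, give Corollary~\ref{cor:intro} for $p<2$; the case $p=2$ is trivial.

\begin{corollary}
\label{cor:dual}
If $1\le p<\infty$ is $m$-admissible, the pairing $\langle\cdot,\cdot\rangle_m$ identifies the dual of $A^p_m(D)$ with $A^{p'}_m(D)$, with equivalent norms.
\end{corollary}

\begin{proof}
We have $\langle P_mf,g\rangle_m=\langle f,P_mg\rangle_m$ for all $f\in L^p_m(D)$ and $g\in L^{p'}_m(D)$. For bounded $f$ with compact support this follows from Fubini's theorem and Lemma~\ref{lem:kerp}, and the general case follows by density.

By the Hahn--Banach theorem, a functional on $A^p_m(D)$ is represented by some $g\in L^{p'}_m(D)$, and hence by $P_mg\in A^{p'}_m(D)$. Conversely, if $g\in A^{p'}_m(D)$ then $\langle f,g\rangle_m=\langle P_mf,g\rangle_m$ for all $f\in L^p_m(D)$. So $\|g\|_{p',m}$ is at most $\|P_m\|$ times the norm of the functional defined by $g$.
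\end{proof}

\begin{corollary}
\label{cor:lp}
If $1\le p<\infty$ is $m$-admissible and $A^p_m(D)\ne\{0\}$, then $A^p_m(D)$ is isomorphic to~$\ell^p$.
\end{corollary}

\begin{proof}
We argue as in \cite{LP}. Write $D$ as a disjoint union of countably many relatively compact Borel sets. The unit ball of $A^p_m(D)$ is equicontinuous on each of them. Hence we can subdivide each into finitely many pieces so that the conditional expectation $\mathcal{E}$ of the resulting partition, for the measure $W^{-mp/2}\lambda$, satisfies
\[
\|f-\mathcal{E}f\|_{p,m}\le\frac{\|f\|_{p,m}}{2\|P_m\|}\qquad\hbox{for all $f\in A^p_m(D)$.}
\]
Then $P_m\mathcal{E}$ is invertible on $A^p_m(D)$. Therefore $A^p_m(D)$ is isomorphic to a complemented subspace of the range of $\mathcal{E}$, which is isometric to $\ell^p$. Being a nonzero module over the polynomials, $A^p_m(D)$ has infinite dimension. By Pe\l czy\'nski's theorem \cite{Pe}, every complemented subspace of $\ell^p$ of infinite dimension is isomorphic to $\ell^p$.
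\end{proof}

\section{Carleson measures}

In this section we study when $A^p_m(D)$ embeds in $L^q(\mu)$. For $p\le1$ the answer is complete, and it is given by the following test functions.

\begin{definition}
Given $m>1$, $0<p\le1$ and $w\in D$, the \emph{atom} at $w$ is the function
\[
e_w=V(w)^{1-\frac1p}\,W(w)^{-m/2}K_m(\cdot,w)\;.
\]
\end{definition}

The next lemma plays the role that the atomic decomposition of Coifman and Rochberg \cite{CR} has on symmetric domains.

\begin{lemma}
\label{lem:atoms}
Let $p\le1$ be $m$-admissible. Then $\|e_w\|_{p,m}\preceq1$ for all $w\in D$, and
\begin{equation}
\label{eq:atom}
|f(z)|^p\preceq\int_D|e_w(z)|^p\,|f|_m(w)^p\,d\lambda(w)
\end{equation}
for all $f\in A^p_m(D)$ and $z\in D$.
\end{lemma}

\begin{proof}
The first assertion is Lemma~\ref{lem:kerp}. Fix $z$, and let $F=K_m(\cdot,z)f\in\mathcal{O}(D)$. The right-hand side of \eqref{eq:atom} is
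\[
I=\int_D|F|_{2m}^p\,V^{p-1}\,d\lambda\;.
\]
Lemma~\ref{lem:mean} gives $|F|_{2m}V\preceq I^{1/p}$ on $D$. Hence, by Lemma~\ref{lem:rep},
\[
|f(z)|\le\int_D|F|_{2m}\,d\lambda=\int_D|F|_{2m}^pV^{p-1}\bigl(|F|_{2m}V\bigr)^{1-p}\,d\lambda\preceq I^{1/p}\;.\qedhere
\]
\end{proof}

\begin{theorem}
\label{th:Carl}
Let $D\subset\subset\C^n$ be pseudoconvex, let $p\le1$ be $m$-admissible, and take $p\le q<\infty$. For a measure $\mu$ on $D$ the following are equivalent, with comparable best constants:
\begin{itemize}
\item[(i)] $\|f\|_{L^q(\mu)}\le C\|f\|_{p,m}$ for all $f\in A^p_m(D)$;
\item[(ii)] $\|K_m(\cdot,w)\|_{L^q(\mu)}\le C\|K_m(\cdot,w)\|_{p,m}$ for all $w\in D$;
\item[(iii)] $\|e_w\|_{L^q(\mu)}\le C$ for all $w\in D$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Longrightarrow$(ii)$\Longrightarrow$(iii). Each $e_w$ is a multiple of $K_m(\cdot,w)$, and $\|e_w\|_{p,m}\preceq1$.
\smallbreak

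(iii)$\Longrightarrow$(i). Take the norm in $L^{q/p}(\mu)$ of both sides of \eqref{eq:atom}. Minkowski's integral inequality gives
\begin{equation}
\label{eq:Mink}
\|f\|_{L^q(\mu)}^p\preceq\int_D\|e_w\|_{L^q(\mu)}^p\,|f|_m(w)^p\,d\lambda(w)\;,
\end{equation}
and (i) follows.
\end{proof}

\begin{remark}
Theorem~\ref{th:Carlint} is the case $m=2/p$. For instance, if $n\le4$ then $A^1(D)\hookrightarrow L^q(\mu)$, with $q\ge1$, if and only if $\int_D|K_2(z,w)|^q\,d\mu(z)\le CW(w)^q$ for all $w\in D$. In any dimension, $L^1(W^{-\beta}\nu)\cap\mathcal{O}(D)$ is $A^1_{2+2\beta}(D)$, and the theorem applies to it when $\beta>(2n-9)/16$.
\end{remark}

We turn to geometric conditions, which make sense for every $p$.

\begin{definition}
Given $\theta>0$, a measure $\sigma$ on $D$ is \emph{$\theta$-Carleson} if there is $C>0$ such that $\sigma(B(z,1))\le CV(z)^\theta$ for all $z\in D$.
\end{definition}

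This is the notion used in \cite{ARS}, with K\"ahler--Einstein balls and volume in place of Kobayashi balls and Lebesgue measure. To obtain it from a test on kernels we use the sets $D_\eta$ of \eqref{eq:thick}. Notice that $D_\eta=\{w\in D\mid V(w)\kappa(w,w)\ge\eta\}$.

\begin{lemma}
\label{lem:thick}
Let $m>1$ and $t$, $\theta$, $\eta>0$. Assume that $\int_D\kappa(z,w)^t\,d\sigma(w)\preceq V(z)^{\theta-t}$ for all $z\in D$. Then the restriction of $\sigma$ to $D_\eta$ is $\theta$-Carleson.
\end{lemma}

\begin{proof}
The reproducing property gives $\kappa(w,w)=\int_D\kappa(\cdot,w)^2\,d\lambda$. By \eqref{eq:kerL2}, there is $R\ge1$, depending only on $n$, $m$ and $\eta$, such that the part of this integral outside $B(w,R)$ is at most $\eta/(2V(w))$. Hence for $w\in D_\eta$ the estimate
\begin{equation}
\label{eq:low}
V(w)^{1-t}\preceq\int_{B(w,R)}\kappa(z,w)^t\,d\lambda(z)
\end{equation}
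holds with $t=2$. It follows for $t>2$ by H\"older's inequality. It also follows for $t<2$, because $\kappa(\cdot,w)\preceq1/V(w)$ on $B(w,R)$ by \eqref{eq:kerpt}. Integrating \eqref{eq:low} over $B(z_0,1)\cap D_\eta$ with respect to $\sigma$, we get
\[
V(z_0)^{1-t}\,\sigma\bigl(B(z_0,1)\cap D_\eta\bigr)\preceq\int_{B(z_0,R+1)}V^{\theta-t}\,d\lambda\preceq V(z_0)^{1+\theta-t}\;.\qedhere
\]
\end{proof}

\begin{theorem}
\label{th:geo}
Let $D\subset\subset\C^n$ be pseudoconvex, $m>1$ and $0<p\le q<\infty$. Given a measure $\mu$ on $D$, put $\sigma=W^{mq/2}\mu$.
\begin{itemize}
\item[(i)] If $\sigma$ is $(q/p)$-Carleson, then $A^p_m(D)\hookrightarrow L^q(\mu)$ continuously.
\item[(ii)] If $p$ is $m$-admissible and $A^p_m(D)\hookrightarrow L^q(\mu)$ continuously, then the restriction of $\sigma$ to each $D_\eta$ is $(q/p)$-Carleson.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Lemma~\ref{lem:mean} and Fubini's theorem give
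\[
\int_D|f|^q\,d\mu=\int_D|f|_m^q\,d\sigma\preceq\int_D|f|_m^q\,V^{\frac qp-1}\,d\lambda\;.
\]
By Lemma~\ref{lem:mean} again, $|f|_m^{q-p}V^{\frac qp-1}\preceq\|f\|_{p,m}^{q-p}$. So the last integral is $\preceq\|f\|_{p,m}^q$.
\smallbreak

(ii) Apply the embedding to $W(z)^{-m/2}K_m(\cdot,z)$. By Lemma~\ref{lem:kerp} we get $\int_D\kappa(z,\cdot)^q\,d\sigma\preceq V(z)^{\frac qp-q}$, and Lemma~\ref{lem:thick} applies with $t=q$.
\end{proof}

\begin{remark}
\label{rem:spc}
Let $D$ be smoothly bounded and strongly pseudoconvex, and let $\delta$ be the distance from $\de D$. By \cite{CY}, $W$ is comparable to $\delta^{-(n+1)}$ and the metric is comparable to the Kobayashi metric, with constants depending on $D$. Thus $V$ is bounded above and below, and for $p<\infty$ the space $A^p_m(D)$ is the Bergman space with weight $\delta^{(n+1)(mp/2-1)}$ considered in \cite{ARS}. Moreover $K_m(z,z)$ is comparable to $\delta(z)^{-(n+1)m}$ (see \cite{En}), and so $D_\eta=D$ for small~$\eta$.
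\end{remark}

On a general domain, the restriction to $D_\eta$ in Theorem~\ref{th:geo}.(ii) cannot be dropped. So the test on kernels in Theorem~\ref{th:Carl} cannot be replaced by the condition on balls.

\begin{example}
Let $D$ be the punctured unit disk, where $W=2|z|^{-2}(\log|z|^2)^{-2}$. Take $p=q=1$ and $m=2$. If $f\in A^1(D)$ then $zf$ is holomorphic across the origin, and so $|zf(z)|\preceq\|f\|_{L^1(D)}$ for $|z|\le\frac12$. Let $\mu$ give mass $j^{-2}2^{-j}$ to the point $2^{-j}$, for each $j\ge1$. Then $A^1(D)\hookrightarrow L^1(\mu)$. However $W\mu$ gives that point a mass comparable to $2^jj^{-4}$, while $V$ is bounded above. Hence $W\mu$ is not $1$-Carleson.
\end{example}

\section{Vanishing Carleson measures}

The atoms also detect compactness of the embedding. We first check that they escape to the boundary.

\begin{lemma}
\label{lem:null}
If $p\le1$ is $m$-admissible, then $e_w\to0$ uniformly on compact sets as $w\to\de D$.
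\end{lemma}

\begin{proof}
Choose $a$ as in \eqref{eq:a}. By \eqref{eq:kerpt} and Lemma~\ref{lem:vol}.(ii),
\[
|e_w|_m(z)\preceq V(w)^{\frac12-\frac1p}V(z)^{-\frac12}e^{-ad(z,w)}\preceq V(z)^{-\frac1p}\,e^{[h(\frac1p-\frac12)-a]\,d(z,w)}\;.
\]
The coefficient of $d(z,w)$ is negative, and by completeness $d(z,w)\to\infty$ as $w\to\de D$, locally uniformly in $z$.
\end{proof}

\begin{theorem}
\label{th:van}
Let $D\subset\subset\C^n$ be pseudoconvex, let $p\le1$ be $m$-admissible, and take $p\le q<\infty$. For a measure $\mu$ on $D$ the following are equivalent:
\begin{itemize}
\item[(i)] $A^p_m(D)\hookrightarrow L^q(\mu)$ compactly;
\item[(ii)] $\|e_w\|_{L^q(\mu)}$ is bounded on $D$ and tends to $0$ as $w\to\de D$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Longrightarrow$(ii). The atoms are bounded in $A^p_m(D)$, and hence relatively compact in $L^q(\mu)$. By Lemma~\ref{lem:null}, their only possible limit point in $L^q(\mu)$ as $w\to\de D$ is~$0$.
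\smallbreak

(ii)$\Longrightarrow$(i). Let $\{f_j\}$ be bounded in $A^p_m(D)$. By Montel's theorem and Fatou's lemma, a subsequence converges uniformly on compact sets to some $f\in A^p_m(D)$. Apply \eqref{eq:Mink} to $f_j-f$ along this subsequence. Outside a sufficiently large compact set the integral is as small as we wish, uniformly in $j$, by (ii). On that compact set it tends to $0$. Hence $f_j\to f$ in $L^q(\mu)$ along the subsequence.
\end{proof}

\section{Toeplitz operators}

Let $T_\mu$ and $B_m\mu$ be given by \eqref{eq:TB}. When we say that $T_\mu\colon A^p_m(D)\to A^r_m(D)$ is bounded, we include the requirement that the integral defining $T_\mu f(z)$ converges absolutely for all $f\in A^p_m(D)$ and $z\in D$. Setting $\sigma=W^m\mu$, we have
\begin{equation}
\label{eq:Ber}
B_m\mu(z)=V(z)\int_D\kappa(z,w)^2\,d\sigma(w)\;.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:Toepint}]
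By hypothesis $p$ and $r$ are $m$-admissible, and hence so is $r'$.
\smallbreak

(i)$\Longrightarrow$(ii). Take $f\in A^p_m(D)$ and $g\in A^{r'}_m(D)$. Since $\frac1p+\frac1{r'}=\theta\ge1$, H\"older's inequality gives $\|fg\|_{1/\theta,2m}\le\|f\|_{p,m}\|g\|_{r',m}$. We apply Theorem~\ref{th:geo}.(i) to $A^{1/\theta}_{2m}(D)$, with $q=1$, and obtain
\begin{equation}
\label{eq:bil}
\int_D|fg|\,d\mu\preceq\|f\|_{p,m}\|g\|_{r',m}\;.
\end{equation}
Take $g=K_m(\cdot,z)$. By Lemma~\ref{lem:kerp}, the function $z\mapsto\int_D|K_m(z,w)f(w)|\,d\mu(w)$ is locally bounded. Thus $T_\mu f$ is well defined. It is holomorphic, being the locally bounded pointwise limit of the integrals over compact sets.

If $\gamma$ is bounded with compact support, Fubini's theorem, \eqref{eq:bil} and Theorem~\ref{th:proj} give
\[
|\langle T_\mu f,\gamma\rangle_m|=\left|\int_Df\,\overline{P_m\gamma}\,d\mu\right|\preceq\|f\|_{p,m}\|\gamma\|_{r',m}\;.
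\]
Hence $\|T_\mu f\|_{r,m}\preceq\|f\|_{p,m}$.
\smallbreak

(ii)$\Longrightarrow$(iii). Fix $z\in D$, and let $f=W(z)^{-m/2}K_m(\cdot,z)$. By Lemmas~\ref{lem:mean} and~\ref{lem:kerp},
\[
\frac{B_m\mu(z)}{V(z)}=|T_\mu f|_m(z)\preceq V(z)^{-\frac1r}\|T_\mu f\|_{r,m}\preceq V(z)^{-\frac1r}\|f\|_{p,m}\preceq V(z)^{\theta-2}\;.
\]
\smallbreak

(iii)$\Longrightarrow$(iv). This follows from \eqref{eq:Ber} and Lemma~\ref{lem:thick} with $t=2$.
\smallbreak

Finally, let $p=1$ and $r=\infty$, so that $\theta=2$ and $e_z=W(z)^{-m/2}K_m(\cdot,z)$. Then (iii) says that $\|e_z\|_{L^2(\mu)}\preceq1$, and Theorem~\ref{th:Carl} gives $A^1_m(D)\hookrightarrow L^2(\mu)$. Therefore
\[
|T_\mu f|_m(z)\le\int_D|e_zf|\,d\mu\le\|e_z\|_{L^2(\mu)}\|f\|_{L^2(\mu)}\preceq\|f\|_{1,m}\;.
\]
As above $T_\mu f$ is holomorphic, and (ii) holds.
\end{proof}

We end with the problem that motivated \cite{CMc} and \cite{ARS}: finding Toeplitz operators that improve integrability in the unweighted spaces.

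\begin{corollary}
Let $D\subset\subset\C^n$ be pseudoconvex. Take $1\le p\le r<2$ with $r>p_n$, and put $b=(V/W)^{\frac1p-\frac1r}$. Then $f\mapsto P_{2/r}(bf)$ maps $A^p(D)$ into $A^r(D)$, with norm bounded in terms of $n$, $p$ and~$r$ only.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:mean}, with $m=2/p$, gives $|f|^pV/W\preceq\|f\|_{L^p(D)}^p$. Hence
\[
\int_D|bf|^r\,d\nu=\int_D|f|^p\bigl(|f|^pV/W\bigr)^{\frac rp-1}\,d\nu\preceq\|f\|^r_{L^p(D)}\;,
\]
and Theorem~\ref{th:main}.(i) applies.
\end{proof}

On a strongly pseudoconvex domain $b$ is comparable to $\delta^{(n+1)(\frac1p-\frac1r)}$. This is the power of $\delta$ shown in \cite{ARS} to be optimal for the ordinary Bergman projection.

\end{document}
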